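\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\res}{{\bf k}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\title{\bf Structure theorems for Gorenstein ideals beyond the almost stretched case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $(R,\n)$ be a regular local ring of dimension $h$ with residue field $\res$,
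and let $I\subseteq\n^2$ be an ideal such that
$$A:=R/I$$
is Artinian and Gorenstein. We write $\m$ for the maximal ideal of $A$, $\ell$ for
length, and $v$ for the minimal number of generators. The Hilbert function of $A$
is $H_A(j)=v(\m^j)$, its socle degree is the largest $s$ with $\m^s\ne0$, and we set
$$r:=v(\m^2).$$
Unless we say otherwise, $\res$ is arbitrary and $R$ need not contain a field.

When $r$ is very small, the ideal $I$ can be described however large $h$ and $s$
are. Sally \cite{Sa} did this for $r=1$, the {\bf stretched} case. The main theorem
of Elias and Valla \cite[Theorem 4.1]{EV} does it for $r=2$, the {\bf almost
stretched} case, in characteristic zero. Their generators are the two equations of
a complete intersection in two of the variables, together with simple relations of
order two involving the remaining $h-2$. In particular
\begin{equation}\label{EVcount}
v(I)=\binom{h+1}{2}-1 .
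\end{equation}
Gupta \cite{Gu} later split off the remaining variables, over any residue field,
whenever $\m^2=x\m$ for some $x$. He deduced that if $r\le2$ then $A$ is
{\bf good}, that is, the Poincar\'e series of all finitely generated $A$-modules
are rational with a common denominator.

For $r\ge3$, the results we know of in arbitrary embedding dimension restrict the
rest of the Hilbert function. There are structure theorems for $\m^4=0$
\cite{CENR} and for $v(\m^3)=1$ \cite{CN}. Casnati, Jelisiejew and Notari
\cite{CJN1} work over an algebraically closed field of characteristic zero. They
prove that the Poincar\'e series of $\res$ is rational if $r\le4$ and, in
addition, $\ell(A)\le16$, or $v(\m^4)\le1$, or $H_A$ keeps the value $r$ until it
drops to $1$. Gupta and Shekhar \cite{GS} prove that $A$ is good if $r\le4$ and
$\m^4=0$.

\bigskip
We prove a structure theorem for {\it all Artinian Gorenstein local rings with
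$v(\m^3)\le9$, hence for all those with $r\le5$}. If $s\ge3$, there are an integer
$$c\le r$$
and a minimal basis $x_1,\dots,x_c,z_1,\dots,z_{h-c}$ of $\n$ such that $I$ is
generated by
$$f_1,\dots,f_p,\qquad \{x_iz_j\},\qquad \{z_iz_j-u_{ij}\sigma\}.$$
Here $f_1,\dots,f_p$ define a Gorenstein ring in the $c$ variables $x_i$, the
element $\sigma$ generates its socle, and $(u_{ij})$ is an invertible symmetric
matrix. Conversely, all such ideals are Gorenstein. See Theorem \ref{main},
Corollary \ref{basic} and Theorem \ref{converse}.

The possibility of splitting off variables like the $z_j$ is well known; see
\cite{Ia,CN,CJN1,ACLY,GS}. The new point is the bound $c\le r$ on the number of
variables which remain. It follows from the inequality
$$c\le v(\m^2)+\ell\big(\m^3/(x,y)\m^2\big),$$
which we prove in Theorem \ref{ineq} for every Artinian Gorenstein local ring and
every $x,y\in\m$.

For $r\le3$ the $f_i$ are a regular sequence or the Pfaffians of a $5\times5$
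matrix (Theorem \ref{three}). For $h\ge2$, formula (\ref{EVcount}) extends as
follows:
$$v(I)=\binom{h+1}{2}-1\quad\text{or}\quad v(I)=\binom{h+1}{2}-3
\qquad\text{if } r=3,$$
$$\binom{h+1}{2}-r\le v(I)\le\binom{h+1}{2}-1\qquad\text{if } r\le5 .$$
The lower bound is in \cite{EV}. The upper bound is the first case of a bound for
all the Betti numbers (Theorem \ref{betti}).

\bigskip
A second reason to look for such a theorem is that it carries results on small
embedding dimension over to arbitrary embedding dimension. We show that {\it $A$
is good whenever $r\le4$}, with no further hypothesis (Theorem \ref{good}). This
contains the results on Poincar\'e series quoted above. We also show that
Gorenstein algebras with $r\le3$ over an algebraically closed field of
characteristic zero are smoothable. Whether $A$ is always good for $r=5$ is not
decided here.

The last section shows that the numbers $5$ and $9$ cannot be increased. For
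$r=6$ and $v(\m^3)=10$, both $c$ and $v(I)-\binom{h+1}{2}$ are unbounded.

\section{Bounds for $v(I)$ and for the Betti numbers.}

Since $A$ is self-injective, every ideal $\fa$ of $A$ satisfies
$\ell(0:\fa)=\ell(A/\fa)$ and $0:(0:\fa)=\fa$. Replacing $R$ by $R[X]_{\n R[X]}$
preserves the Gorenstein property, the Hilbert function, the Betti numbers and the
lengths considered below. So in numerical statements we may assume that $\res$ is
infinite.

We use the following case of a theorem of Eakin and Sathaye \cite[Theorem 1]{ES}.
Its analogue for one element plays a similar role in \cite{Gu}.

\begin{lemma}\label{ES}
If $\res$ is infinite, $j\ge1$ and $v(\m^j)<\binom{j+2}{2}$, then
$\m^j=(x,y)\m^{j-1}$ for some $x,y\in\m$.
\end{lemma}

The lemma applies with $j=2$ if $r\le5$, and with $j=3$ if $v(\m^3)\le9$. By
Macaulay's bound, $r\le5$ implies $v(\m^3)\le7$.

Koszul homology on a subset of the variables is a classical tool for bounding
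numbers of generators; see \cite{Sch}. Here it is effective because the homology
on $x,y$ has small length. Put $\beta_i^R(A)=\dim_\res\Tor_i^R(A,\res)$.

\begin{theorem}\label{betti}
Let $A=R/I$ be Artinian and Gorenstein, with $h\ge2$ and $r\le5$. Then
$$\beta_i^R(A)\le\frac{i(h-i)}{h+1}\binom{h+2}{i+1}\qquad(1\le i\le h-1),$$
and
$$\binom{h+1}{2}-r\le v(I)\le\binom{h+1}{2}-1 .$$
\end{theorem}

\begin{proof}
The lower bound is \cite[Lemma 2.1]{EV}: the space $I/\n I$ maps onto
$(I+\n^3)/\n^3$, which has dimension $\binom{h+1}{2}-r$. The upper bound for
$v(I)$ is the case $i=1$ of the first assertion, which we now prove.

Assume that $\res$ is infinite, and choose $x_0,y_0\in\n$ with
$\m^2=(x_0,y_0)\m$. Choose $x,y$, part of a minimal basis of $\n$, with
$(x_0,y_0)\subseteq(x,y)+\n^2$. Nakayama's Lemma gives $\m^2=(x,y)\m$. Let
$(\overline R,\overline\n)$ be the regular local ring $R/(x,y)$, of dimension
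$h-2$. Let $K_j=\Tor_j^R(A,\overline R)$ be the Koszul homology of $A$ on $x,y$.

Since $I\subseteq\n^2$ and $\m^2\subseteq(x,y)A$, we have
$K_0=\overline R/\overline\n^{\,2}$, which has length $h-1$. The module
$K_2=0:_A(x,y)$ is the Matlis dual of $K_0$, so it has the same length and is
isomorphic to $\Ext^{h-2}_{\overline R}(K_0,\overline R)$. The Euler
characteristic of the Koszul complex is zero, so $\ell(K_1)=2(h-1)$.

The Eagon--Northcott resolution gives
$\beta^{\overline R}_j(K_0)=j\binom{h-1}{j+1}$ for $j\ge1$. Dualizing it gives
$\beta^{\overline R}_{i-2}(K_2)=\beta^{\overline R}_{h-i}(K_0)$. A composition
series of $K_1$ gives
$\beta^{\overline R}_{i-1}(K_1)\le2(h-1)\binom{h-2}{i-1}$. The spectral sequence
$$\Tor^{\overline R}_a(K_b,\res)\Longrightarrow\Tor^R_{a+b}(A,\res)$$
therefore yields, for $1\le i\le h-1$,
$$\beta_i^R(A)\le i\binom{h-1}{i+1}+2(h-1)\binom{h-2}{i-1}
+(h-i)\binom{h-1}{h-i+1}.$$
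The three summands are the products of
$\dfrac{i(h-i)\,(h-1)!}{(i+1)!\,(h-i+1)!}$ with
$$(h-i)^2-1,\qquad 2(i+1)(h-i+1),\qquad i^2-1 .$$
These three numbers add up to $h(h+2)$, and the stated bound follows.
\end{proof}

The bounds in the first assertion are the Betti numbers of a graded Gorenstein
algebra with Hilbert function $(1,h,1)$, so they are attained.

We shall also need the following known fact; compare \cite[Lemma 1.2]{LA}.

\begin{lemma}\label{socle}
If $h\ge2$ and $\sigma\in R$ generates the socle of $A$, then
$\n\sigma\subseteq\n I$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_h$ be a minimal basis of $\n$. Fix $i$ and choose $j\ne i$. There
is an $A$-linear map $\m\to A$ which sends $x_j$ to $\sigma$ and the other
generators to $0$. By self-injectivity it is multiplication by the class of some
$w\in R$. Hence $\sigma-x_jw$ and $x_iw$ belong to $I$, and
$$x_i\sigma=x_i(\sigma-x_jw)+x_j(x_iw)\in\n I.\qedhere$$
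\end{proof}

\section{The essential embedding dimension.}

The elements of $0:\m^2$ multiply $\m$ into the socle. Such elements can be split
off when they are minimal generators of $\m$. The number of generators which
remain is
$$c(A):=h-\ell\left(\frac{(0:\m^2)+\m^2}{\m^2}\right),$$
and we call it the {\bf essential embedding dimension} of $A$. We bound it by
means of an inequality which holds for every ideal. The proof uses the
alternating form underlying Poincar\'e duality for the Koszul homology of two
elements.

\begin{proposition}\label{key}
Let $A$ be an Artinian Gorenstein local ring, $\fa$ an ideal of $A$, and $J=(x,y)$
an ideal generated by two elements. Then
$$\ell\left(\frac{\fa:J}{\fa}\right)\le\ell\left(\frac{\fa}{J\fa}\right)
+\ell\left(\frac{(0:\fa)+\fa}{\fa}\right).$$
\end{proposition}

\begin{proof}
Put $\fb=0:\fa$ and $q=\ell((\fa+\fb)/\fa)$. On $A\oplus A$ consider the
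alternating form
$$\langle(a,b),(a',b')\rangle=ab'-a'b .$$
It identifies $A\oplus A$ with its $A$-dual. So the orthogonal of a submodule $N$
is $N^\perp\cong\Hom_A((A\oplus A)/N,A)$, and self-injectivity gives
$$\ell(N^\perp)=2\ell(A)-\ell(N).$$
It follows that $N^{\perp\perp}=N$ and $(N\cap N')^\perp=N^\perp+N'^\perp$ for all
submodules $N,N'$.

Let
$$B=A\cdot(y,-x),\qquad Z=\{(a,b): ax+by=0\},\qquad M=\fa\oplus\fa .$$
Then $B\subseteq Z=B^\perp$ and $M^\perp=\fb\oplus\fb$. We compute in two ways
with the submodule
$$L:=B+(Z\cap M).$$

\medskip\noindent
{\bf Claim} 1. $\ell(L)=2\ell(\fa)-\ell(J\fa)+\ell(A/(\fa:J))$.

\medskip\noindent
Proof of Claim 1. The module $Z\cap M$ is the kernel of the surjection
$M\to J\fa$, $(a,b)\mapsto ax+by$. Moreover
$L/(Z\cap M)\cong B/(B\cap M)\cong A/(\fa:J)$.

\medskip\noindent
{\bf Claim} 2. $\ell(L)\ge\ell(A)-q$.

\medskip\noindent
Proof of Claim 2. Since $B\subseteq Z$, the modular law gives
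$$L^\perp=Z\cap(B+M^\perp)=B+(Z\cap M^\perp).$$
Hence $(L+L^\perp)/L$ is a quotient of $(Z\cap M^\perp)/(Z\cap M^\perp\cap M)$.
This module embeds in $M^\perp/(M^\perp\cap M)$, which has length $2q$. Thus
$$2\ell(A)-\ell(L)=\ell(L^\perp)\le\ell(L)+2q .$$

\medskip
Together the claims give
$\ell(\fa:J)-\ell(\fa)\le\ell(\fa)-\ell(J\fa)+q$, as required.
\end{proof}

\begin{theorem}\label{ineq}
Let $(A,\m)$ be an Artinian Gorenstein local ring. For all $x,y\in\m$,
$$c(A)\le v(\m^2)+\ell\big(\m^3/(x,y)\m^2\big).$$
If $v(\m^3)\le9$, in particular if $v(\m^2)\le5$, then $c(A)\le v(\m^2)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} with $\fa=\m^2$ and $J=(x,y)$. Since
$\m\subseteq\m^2:J$, the left side is at least $h$. The right side equals
$$v(\m^2)+\ell(\m^3/J\m^2)+h-c(A).$$
This proves the first assertion. For the second we may assume that $\res$ is
infinite. Lemma \ref{ES} then provides $x,y$ with $\m^3=(x,y)\m^2$.
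\end{proof}

\section{Gorenstein local rings with $v(\m^3)\le9$.}

If $s\le2$ then $r\le1$, which is Sally's case. So in this section we assume
$s\ge3$. Apart from the bound on $c$, the results of the section are a version of
the known splitting of the quadratic part; see \cite[Section 3]{CJN1}, \cite{ACLY}
and \cite[Theorem 2]{GS}. We give proofs because we need the generators of $I$,
and their number, when there is no coefficient field.

\begin{theorem}\label{main}
Let $(A,\m)$ be an Artinian Gorenstein local ring of embedding dimension $h$ and
socle degree $s\ge3$, with socle generated by $\sigma$. Put $c=c(A)$ and $q=h-c$.
Then $c\ge1$, and $\m$ has a minimal basis $x_1,\dots,x_c,z_1,\dots,z_q$ such that
$$\begin{cases}
x_iz_j=0 & \text{for } 1\le i\le c,\ 1\le j\le q,\\
z_iz_j=u_{ij}\sigma & \text{for } 1\le i,j\le q,\\
\m^j=(x_1,\dots,x_c)^j & \text{for } j\ge2,
\end{cases}$$
where $(u_{ij})$ is an invertible symmetric matrix over $A$. If $v(\m^3)\le9$, in
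particular if $v(\m^2)\le5$, then
$$c\le v(\m^2).$$
\end{theorem}

\begin{proof}
The last assertion is Theorem \ref{ineq}. Let $W=0:\m^2\subseteq\m$, and choose
$z_1,\dots,z_q\in W$ whose classes form a basis of $(W+\m^2)/\m^2$. Since
$\m W\subseteq(\sigma)$, we can write $z_iz_j=u_{ij}\sigma$ with $u_{ij}=u_{ji}$.

Suppose that $(u_{ij})$ is singular modulo $\m$. Then some $z=\sum\lambda_iz_i$,
with not all $\lambda_i$ in $\m$, kills every $z_j$. It also kills $\m^2$, and
$W\subseteq(z_1,\dots,z_q)+\m^2$. Hence $z\in0:W=\m^2$, contrary to the choice of
the $z_i$. So $(u_{ij})$ is invertible.

Complete the $z_j$ to a minimal basis of $\m$ by elements $y_1,\dots,y_c$, and
write $y_iz_j=b_{ij}\sigma$. Solve the equations $\sum_la_{il}u_{lj}=b_{ij}$ and
put $x_i=y_i-\sum_la_{il}z_l$. Then $x_iz_j=0$ for all $i,j$.

Since $\sigma\in\m^s\subseteq\m^3$, we have
$\m^2=(x_1,\dots,x_c)^2+\m^3$. Thus $\m^2=(x_1,\dots,x_c)^2$, and in particular
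$c\ge1$. The formula for the higher powers follows from $x_iz_j=0$.
\end{proof}

To pass to the ideal $I$, we fix some notation. Given a minimal basis
$x_1,\dots,x_c,z_1,\dots,z_q$ of $\n$ with $c\ge1$, put
$$\fx=(x_1,\dots,x_c),\qquad\fz=(z_1,\dots,z_q),\qquad
R'=R/\fz,\qquad\n'=\n/\fz .$$
The basis is a regular sequence, so $\fx\cap\fz=\fx\fz$. Therefore $R\to R'$
induces an $R$-linear isomorphism
\begin{equation}\label{iso}
\fx/\fx\fz\cong\n' .
\end{equation}
It respects products, and it carries the image of $\fx^j$ onto $\n'^j$. Consider
the following data:
\begin{itemize}
\item[(a)] elements $f_1,\dots,f_p\in\fx^2$ whose images minimally generate an
ideal $I'$ of $R'$, such that $(A'=R'/I',\m')$ is Artinian and Gorenstein of socle
degree $s\ge3$;
\item[(b)] an element $\sigma\in\fx^s$ whose image generates the socle of $A'$;
\item[(c)] an invertible symmetric $q\times q$ matrix $u=(u_{ij})$ over $R$.
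\end{itemize}
We denote by $I(f,\sigma,u)$ the ideal generated by
\begin{equation}\label{gens}
f_1,\dots,f_p,\qquad\{x_iz_j\}_{1\le i\le c,\ 1\le j\le q},\qquad
\{g_{ij}:=z_iz_j-u_{ij}\sigma\}_{1\le i\le j\le q}.
\end{equation}

\begin{corollary}\label{basic}
Let $I\subseteq\n^2$ be such that $A=R/I$ is Artinian and Gorenstein of socle
degree $s\ge3$. Then $I=I(f,\sigma,u)$ for a suitable minimal basis of $\n$ and
suitable data, with $c=c(A)$. If $v(\m^3)\le9$, then $c\le v(\m^2)$.
\end{corollary}

\begin{proof}
Lift to $R$ the elements given by Theorem \ref{main}, keeping $u$ symmetric and
taking $\sigma\in\fx^s$. Then $\fx\fz\subseteq I\cap\fx$. Let
$I'\subseteq\n'^2$ be the image of $I\cap\fx$ in $R'$. By (\ref{iso}),
$$\fx A=\fx/(I\cap\fx)\cong\n'/I'=\m' .$$
This isomorphism is $R$-linear and carries $\m^j=\fx^jA$ onto $\m'^j$ for $j\ge2$.
So $A'$ is Artinian of socle degree $s$. Its socle lies in $\m'$ and corresponds
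to $(0:\m)\cap\fx A=\sigma A$. Hence $A'$ is Gorenstein and (b) holds.

Lift a minimal basis of $I'$ to elements $f_1,\dots,f_p\in\fx^2$. By (\ref{iso}),
$I\cap\fx=(f_1,\dots,f_p)+\fx\fz$. Finally, $I\subseteq\fx+\fz^2$, the $g_{ij}$
lie in $I$, and $z_iz_j-g_{ij}\in\fx$. Hence $I=(I\cap\fx)+(g_{ij})$.
\end{proof}

We turn to the converse, which also counts the generators.

\begin{theorem}\label{converse}
For any data {\rm(a), (b), (c)}, let $I=I(f,\sigma,u)$. Then $A=R/I$ is Artinian
and Gorenstein, with
$$H_A(1)=h,\qquad H_A(j)=H_{A'}(j)\quad\text{for } j\ge2 .$$
If $c\ge2$, the elements {\rm(\ref{gens})} are a minimal basis of $I$, and
\begin{equation}\label{count}
\binom{h+1}{2}-v(I)=\binom{c+1}{2}-v(I').
\end{equation}
\end{theorem}

\begin{proof}
Let $I_0=(f_1,\dots,f_p)+\fx\fz$. By (\ref{iso}), this is the set of elements of
$\fx$ whose image lies in $I'$. In particular $\n\sigma\subseteq I_0$.

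\medskip\noindent
{\bf Claim} 1. $I\cap\fx=I_0$.

\medskip\noindent
Proof of Claim 1. It suffices to show that if $g=\sum_{i\le j}d_{ij}g_{ij}$ lies
in $\fx$, then it lies in $I_0$. We have
$\sum d_{ij}z_iz_j\in\fx\cap\fz\subseteq I_0$. The $z_i$ form a regular system of
parameters of $R/\fx$, so all the $d_{ij}$ are in $\n$. Hence
$\sum d_{ij}u_{ij}\sigma\in I_0$ as well, and $g\in I_0$.

\medskip
Thus $\fx A\cong\m'$. The relations (\ref{gens}) give $\m^j=\fx^jA\cong\m'^j$ for
$j\ge2$, and $I\subseteq\n^2$. So $A$ is Artinian with the stated Hilbert
function, and $\sigma\ne0$ in $A$.

\medskip\noindent
{\bf Claim} 2. $A$ is Gorenstein.

\medskip\noindent
Proof of Claim 2. Write an element of the socle as $a=b+\sum\lambda_iz_i$ with
$b\in\fx A$. From $0=az_j=(\sum_i\lambda_iu_{ij})\sigma$ we get
$\sum_i\lambda_iu_{ij}\in\m$ for all $j$. Hence all $\lambda_i$ are in $\m$, and
$a\in\fx A+\m^2=\fx A$. So the socle of $A$ is isomorphic to that of $A'$.

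\medskip\noindent
{\bf Claim} 3. If $c\ge2$, the elements (\ref{gens}) are a minimal basis.

\medskip\noindent
Proof of Claim 3. Suppose that
$$\sum a_lf_l+\sum b_{ij}x_iz_j+\sum d_{ij}g_{ij}=0 .$$
We have $f_l\in\fx^2$ and $\sigma\in\n^3$. Reading the relation in $\n^2/\n^3$
therefore shows that all $b_{ij}$ and $d_{ij}$ are in $\n$. Reading it in $R'$, we
find $\sum a_lf_l\in\n'\sigma$, and $\n'\sigma\subseteq\n'I'$ by Lemma
\ref{socle} applied to $A'$. The $f_l$ minimally generate $I'$, so all $a_l$ are
in $\n$.

\medskip
Thus $v(I)=p+cq+\binom{q+1}{2}$, which is (\ref{count}).
\end{proof}

\begin{remark}\label{diag}
Since $\n\sigma\subseteq I_0$, only the class of $u$ modulo $\n$ matters. If
$\operatorname{char}\res\ne2$, a linear change of the $z_j$ makes $u$ diagonal. If
moreover every element of $\res$ is a square, it makes $u$ the identity.
\end{remark}

\begin{corollary}\label{HF}
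Let $s\ge3$, $h_3\le9$ and $h\ge r$. Then $(1,h,r,h_3,\dots,h_s)$ is the Hilbert
function of an Artinian Gorenstein local $\res$-algebra with residue field $\res$
if and only if $(1,r,r,h_3,\dots,h_s)$ is.
\end{corollary}

\begin{proof}
By Corollary \ref{basic} and Theorem \ref{converse}, each condition is equivalent
to the existence of such an algebra with Hilbert function
$(1,c,r,h_3,\dots,h_s)$ for some $c\le r$.
\end{proof}

Jelisiejew, Masuti and Rossi \cite[Theorem 1]{JMR} determined the Gorenstein
Hilbert functions which begin with $(1,3,3)$. By Corollary \ref{HF}, their answer
holds unchanged for those which begin with $(1,h,3)$, for every $h\ge3$.

\section{Gorenstein local rings with $v(\m^2)\le4$.}

For $r\le3$ the ideal $I'$ can be written down, and the structure theorem becomes
explicit.

\begin{theorem}\label{three}
Let $h\ge2$ and $I\subseteq\n^2$. The ring $A=R/I$ is Artinian and Gorenstein with
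$s\ge3$ and $v(\m^2)\le3$ if and only if $I=I(f,\sigma,u)$, where $I'$ is an
$\n'$-primary ideal of one of the following types and $R'/I'$ has socle degree at
least $3$.
\begin{itemize}
\item[\rm(1)] $c=1$ and $I'=(x_1^{s+1})$.
\item[\rm(2)] $c=2$ and $I'$ is generated by two elements of $\n'^2$.
\item[\rm(3)] $c=3$ and $I'$ is generated by three elements of $\n'^2$ which are
linearly independent modulo $\n'^3$.
\item[\rm(4)] $c=3$ and $I'$ is generated by the $4\times4$ Pfaffians of an
alternating $5\times5$ matrix with entries in $\n'$, and these Pfaffians span a
subspace of dimension three of $\n'^2/\n'^3$.
\end{itemize}
We have $v(I)=\binom{h+1}{2}-3$ in case {\rm(3)}, and $v(I)=\binom{h+1}{2}-1$ in
the other cases.
\end{theorem}

\begin{proof}
Suppose that $A$ is as stated. By Corollary \ref{basic}, $I=I(f,\sigma,u)$ with
$c\le r\le3$. If $c=1$ we are in case (1). If $c=2$ we are in case (2), because a
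Gorenstein ideal of height two in a regular local ring is a complete intersection.

If $c=3$, then $H_{A'}(2)=r=3$, so $(I'+\n'^3)/\n'^3$ has dimension three. By the
theorem of Buchsbaum and Eisenbud \cite{BE}, $I'$ is minimally generated by the
$2m\times2m$ Pfaffians of an alternating matrix of size $2m+1$ with entries in
$\n'$. Hence $I'\subseteq\n'^m$, which forces $m\le2$. The values $m=1$ and $m=2$
give cases (3) and (4).

Conversely, in each case $A'$ is Gorenstein with $H_{A'}(2)\le3$, so Theorem
\ref{converse} applies. In cases (2), (3), (4) we have $v(I')=2,3,5$ respectively,
and (\ref{count}) gives $v(I)$. In case (1) we have $r=1$, and Theorem \ref{betti}
gives $v(I)$.
\end{proof}

\begin{remark}
For $r=2$ and characteristic zero, Elias and Valla further normalize the two
generators in case (2), choosing $x_1$ with $x_1^s\ne0$. Such a choice is not
always possible in positive characteristic. In characteristic $3$ the ring
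$\res[x,y]/(x^2,y^3)$ has Hilbert function $(1,2,2,1)$, and every element of its
maximal ideal has cube zero. We do not seek normal forms for $I'$ beyond those of
Theorem \ref{three}.
\end{remark}

One motivation of \cite{EV} was to prove (\ref{EVcount}) for Gorenstein rings of
multiplicity at most $h+4$. We can now treat three more values of the
multiplicity.

\begin{corollary}
Let $I\subseteq\n^2$ be a Gorenstein ideal of height $h\ge2$ in a regular local
ring $(R,\n)$ of any dimension, and let $e$ be the multiplicity of $R/I$. If
$e\le h+7$, then $v(I)\le\binom{h+1}{2}-1$. If $e\le h+5$, then $v(I)$ is
$\binom{h+1}{2}-1$ or $\binom{h+1}{2}-3$.
\end{corollary}

\begin{proof}
Make $\res$ infinite and factor out a maximal superficial sequence. This preserves
$h$, $e$, $v(I)$ and the Gorenstein property (see the proof of
\cite[Proposition 2.2]{EV}), so we may assume that $R/I$ is Artinian. If $s\le2$,
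then $r=1$ and Theorem \ref{betti} applies. If $s\ge3$, then $r\le e-h-2$, and we
apply Theorems \ref{betti} and \ref{three}.
\end{proof}

For a local ring $B$ with residue field $\res$, let
$P_B(t)=\sum_i\dim_\res\Tor_i^B(\res,\res)\,t^i$. We recall the results we need.

\begin{itemize}
\item[(i)] If $B$ is Artinian and Gorenstein of embedding dimension at least two,
with socle $(\sigma)$, then $P_B^{-1}=P_{B/(\sigma)}^{-1}+t^2$ \cite{LA}.
\item[(ii)] If $z$ lies in the socle of $B$ but not in the square of its maximal
ideal, then $P_B^{-1}=P_{B/(z)}^{-1}-t$ \cite{GL}.
\item[(iii)] Images of complete intersections under Golod homomorphisms are
generalized Golod rings of level $2$, in the sense of Avramov. So are Artinian
Gorenstein rings of embedding dimension at most four. Generalized Golod rings are
good. See \cite{JKM,AKM,Av}.
\item[(iv)] A connected sum of two Artinian Gorenstein rings which are generalized
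Golod of level $2$ is again generalized Golod of level $2$
\cite[Theorem 1]{GS}.
\end{itemize}

The combination of (i) and (ii) used below goes back to Sally; see also
\cite{EV2,CJN1}. The use of (iv) follows \cite{GS}.

\begin{theorem}\label{good}
Let $(A,\m)$ be an Artinian Gorenstein local ring with $v(\m^2)\le4$. Then $P_A$
is rational and $A$ is good. If $v(\m^2)\le3$ and $h\ge2$, then
$$P_A(t)=\begin{cases}
\dfrac{1}{1-ht+3t^2-t^3} & \text{in case {\rm(3)} of Theorem \ref{three}},\\[3mm]
\dfrac{1}{1-ht+t^2} & \text{otherwise.}
\end{cases}$$
\end{theorem}

\begin{proof}
By Cohen's theorem we may write $A=R/I$ as before. If $v(\m^2)\le2$, the
assertions are \cite[Theorem II]{Gu}. So assume $r\ge3$. Then $s\ge3$, and
$I=I(f,\sigma,u)$ with $2\le c\le r\le4$.

In $A/(\sigma)$ the elements $z_1,\dots,z_q$ lie in the socle and are part of a
minimal basis of the maximal ideal. The quotient by them is $A'/(\sigma)$. By (i)
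and (ii),
\begin{equation}\label{poincare}
P_A^{-1}=P_{A'}^{-1}-(h-c)t .
\end{equation}
Since $c\le4$, the series $P_{A'}$ is rational by (iii), and so is $P_A$. In cases
(2) and (3) of Theorem \ref{three} we have $P_{A'}^{-1}=(1-t)^c$. In case (4),
Wiebe's formula \cite[Satz 9]{Wi} gives
$$P_{A'}^{-1}=\frac{1-5t^2-5t^3+t^5}{(1+t)^3}=1-3t+t^2 .$$
Substituting in (\ref{poincare}) gives the stated series.

It remains to prove that $A$ is good. If $c=h$, this is (iii). If $c<h$, we have
$\fx\fz\subseteq I$ and $\fz^3\subseteq I$. By \cite[Theorem 3.3]{Gu}, which comes
from \cite{ACLY}, $A$ is then the connected sum of a Gorenstein ring of embedding
dimension $c$ and a Gorenstein ring $T$ of socle degree two. The maximal ideal of
$T$ modulo its socle has square zero, so that quotient is a Golod ring. By
\cite[Theorem I]{Gu}, $T$ is a hypersurface or the image of one under a Golod
homomorphism. Now apply (iii) and (iv).
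\end{proof}

We end this section with an application to the Hilbert scheme of points.

\begin{corollary}
Let $\res$ be algebraically closed of characteristic zero. Every Artinian
Gorenstein local $\res$-algebra with residue field $\res$ and $v(\m^2)\le3$ is
smoothable.
\end{corollary}

\begin{proof}
Gorenstein algebras of socle degree at most two, or of embedding dimension at most
three, are smoothable; see \cite{Kl,CJN2}. So assume $s\ge3$. By Corollary
\ref{basic} and Remark \ref{diag}, $A$ is obtained from the smoothable algebra
$A'$ by repeating the operation
$$B\longmapsto B[z]/(z\m_B,\ z^2-\sigma),$$
where $\sigma$ generates the socle of $B$. This operation is known to preserve
smoothability \cite{CJN2}, for the following reason. The algebra
$$B[t,z]/(z\m_B,\ z^2-tz-\sigma)=B[t]\oplus\res[t]z$$
is free over $\res[t]$. For $t=\lambda\ne0$, the idempotent
$z/\lambda+\sigma/\lambda^2$ splits the fibre as $B\times\res$.
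\end{proof}

\section{Gorenstein local algebras with Hilbert function $(1,h,6,10,\dots)$.}

We now show that Theorems \ref{betti} and \ref{main} stop at the right place.
Assume that $\res$ is infinite. Let $S=\res[x_1,x_2,x_3]$ act by contraction,
denoted $\circ$, on its graded dual $D$. For $P\in\res^3$, let $P^{[j]}\in D_j$ be
evaluation at $P$. Thus $\varphi\circ P^{[j]}=\varphi(P)P^{[j-i]}$ for
$\varphi\in S_i$ and $i\le j$.

Fix $d\ge4$, and let $\Gamma\subset\res^3$ represent $\binom{d+1}{2}$ points of
$\mathbb P^2$ which lie on no curve of degree $d-1$. Evaluation
$S_j\to\res^\Gamma$ is injective for $j\le d-1$ and surjective for $j\ge d-1$.
Hence the $P^{[j]}$, $P\in\Gamma$, are linearly independent for $j\ge d-1$, and
they form a basis of $D_{d-1}$ for $j=d-1$.

The first example below is an instance of the construction $f+\sum Z_ig_i$ studied
by Iarrobino and Macias Marques \cite{IM}. We check directly the properties we
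need.

\begin{proposition}
Let $h\ge3$.
\begin{itemize}
\item[\rm(1)] There is an Artinian Gorenstein local algebra $A$ with Hilbert
function $(1,h,6,10,\dots)$ and $0:\m^2\subseteq\m^2$. Thus $c(A)=h$, and its
ideal is not of the form $I(f,\sigma,u)$ with $c<h$.
\item[\rm(2)] There are Artinian Gorenstein local algebras $R/I$ with Hilbert
function $(1,h,6,10,\dots)$ and $v(I)$ arbitrarily large.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Put $N=h-3$, choose $d\ge4$ with $d+1\ge N$, and let
$f=\sum_{P\in\Gamma}P^{[2d]}$. By the observations above, no nonzero form of
degree less than $d$ kills $f$. Moreover $S_{d+1}\circ f=D_{d-1}$, and
$S_d\circ f$ has codimension $d+1$ in $D_d$. Choose $g_1,\dots,g_N\in D_d$
linearly independent modulo $S_d\circ f$, and set
$$F=f+\sum_{i=1}^NZ_ig_i,\qquad
A=\res[[x_1,x_2,x_3,z_1,\dots,z_N]]/\Ann(F),$$
where $Z_i$ is dual to $z_i$. The algebra $A$ is Artinian and Gorenstein. Let
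$(B,\m_B)$ be the image of $S$ in $A$.

We have $z_iz_j=0$ in $A$. Write $x_j\circ g_i=\varphi_{ij}\circ f$ with
$\varphi_{ij}\in S_{d+1}$. Since $\varphi_{ij}$ kills every $g_l$, we get
$x_jz_i=\varphi_{ij}$ in $A$. Hence
$$A=B+\sum\res z_i,\qquad\m^j=\m_B^j\quad\text{for } j\ge2 .$$
An element of $S$ which kills $F$ kills $f$, so it has order at least $d\ge4$.
Therefore $H_A(2)=6$ and $H_A(3)=10$.

Now let $w=\varphi+\sum\lambda_iz_i$, with $\varphi\in S$ and $\lambda_i\in\res$,
and suppose that $w\m^2=0$ in $A$. Then $w\circ F$ has degree at most one. Its
part not involving the $Z_i$ is $\varphi\circ f+\sum\lambda_ig_i$. The component
of degree $d$ shows that all $\lambda_i$ vanish. The components of degrees $2d$
and $2d-1$ show that $\varphi\in(x_1,x_2,x_3)^2$. This proves
$0:\m^2\subseteq\m^2$.

The same computation applies to every $w$ which is zero in $A$. As
$\m^2=\m_B^2$, it shows that $x_1,x_2,x_3,z_1,\dots,z_N$ are linearly independent
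modulo $\m^2$. So $H_A(1)=h$. Finally, in a quotient by an ideal $I(f,\sigma,u)$
with $c<h$, the element $z_1$ lies in $0:\m^2$ and not in $\m^2$.

\medskip
(2) Let $I'$ be the annihilator of $\sum_{P\in\Gamma}P^{[2d-2]}$ in $S$, and let
$A'=S/I'$. This is a graded Gorenstein algebra of socle degree $2d-2$, and $I'$
has no nonzero forms of degree less than $d$. By symmetry,
$H_{A'}(d)=H_{A'}(d-2)=\binom d2$. Hence
$$v(I')\ge\binom{d+2}{2}-\binom d2=2d+1 .$$
Theorem \ref{converse}, with $c=3$, gives an algebra $R/I$ with Hilbert function
$(1,h,6,10,\dots)$ and $v(I)\ge\binom{h+1}{2}+2d-5$.
\end{proof}

\begin{remark}
Both bounds for $v(I)$ in Theorem \ref{betti} are attained for $r=3,4,5$ and every
$h\ge r$. By (\ref{count}) it is enough to check this for $h=r$. For the lower
bound take $T[w]/(w^2)$, where $T$ is graded Gorenstein with Hilbert function
$(1,r-1,1)$. For the upper bound take the ideal generated by the $x_ix_j$ with
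$i<j$ and the $x_1^3-x_i^3$ with $2\le i\le r$.
\end{remark}

\begin{thebibliography}{CENR}

\bibitem[ACLY]{ACLY} H. Ananthnarayan, E. Celikbas, J. Laxmi, Z. Yang,
\emph{Decomposing Gorenstein rings as connected sums}, J. Algebra 527 (2019),
241--263.

\bibitem[Av]{Av} L. L. Avramov, \emph{Local rings over which all modules have
rational Poincar\'e series}, J. Pure Appl. Algebra 91 (1994), 29--48.

\bibitem[AKM]{AKM} L. L. Avramov, A. R. Kustin, M. Miller, \emph{Poincar\'e series
of modules over local rings of small embedding codepth or small linking number},
J. Algebra 118 (1988), 162--204.

\bibitem[BE]{BE} D. A. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension 3}, Amer.
J. Math. 99 (1977), 447--485.

\bibitem[CENR]{CENR} G. Casnati, J. Elias, R. Notari, M. E. Rossi,
\emph{Poincar\'e series and deformations of Gorenstein local algebras with low
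socle degree}, arXiv:1005.1677.

\bibitem[CJN1]{CJN1} G. Casnati, J. Jelisiejew, R. Notari, \emph{On the
rationality of Poincar\'e series of Gorenstein algebras via Macaulay's
correspondence}, arXiv:1307.1676.

\bibitem[CJN2]{CJN2} G. Casnati, J. Jelisiejew, R. Notari, \emph{Irreducibility of
the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory 9
(2015), 1525--1570.

\bibitem[CN]{CN} G. Casnati, R. Notari, \emph{A structure theorem for 2-stretched
Gorenstein algebras}, arXiv:1312.2191.

\bibitem[ES]{ES} P. Eakin, A. Sathaye, \emph{Prestable ideals}, J. Algebra 41
(1976), 439--454.

\bibitem[EV]{EV} J. Elias, G. Valla, \emph{Structure theorems for certain
Gorenstein ideals}, Michigan Math. J. 57 (2008), 269--292; arXiv:0709.3182.

\bibitem[EV2]{EV2} J. Elias, G. Valla, \emph{A family of local rings with rational
Poincar\'e series}, Proc. Amer. Math. Soc. 137 (2009), 1175--1178.

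\bibitem[GL]{GL} T. H. Gulliksen, G. Levin, \emph{Homology of local rings},
Queen's Papers in Pure and Appl. Math. 20, 1969.

\bibitem[Gu]{Gu} A. Gupta, \emph{A criterion for modules over Gorenstein local
rings to have rational Poincar\'e series}, Pacific J. Math. 305 (2020), 165--187;
arXiv:2603.03858.

\bibitem[GS]{GS} A. Gupta, S. Shekhar, \emph{A study of good and bad Artinian
Gorenstein local rings}, arXiv:1707.04056.

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Associated graded algebra of a Gorenstein
Artin algebra}, Mem. Amer. Math. Soc. 107 (1994), no. 514.

\bibitem[IM]{IM} A. Iarrobino, P. Macias Marques, \emph{Symmetric decomposition of
the associated graded algebra of an Artinian Gorenstein algebra},
arXiv:1812.03586.

\bibitem[JKM]{JKM} C. Jacobsson, A. R. Kustin, M. Miller, \emph{The Poincar\'e
series of a codimension four Gorenstein ring is rational}, J. Pure Appl. Algebra
38 (1985), 255--275.

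\bibitem[JMR]{JMR} J. Jelisiejew, S. K. Masuti, M. E. Rossi, \emph{On the Hilbert
function of Artinian local complete intersections of codimension three},
arXiv:2202.04021.

\bibitem[Kl]{Kl} H. Kleppe, \emph{Deformation of schemes defined by vanishing of
Pfaffians}, J. Algebra 53 (1978), 84--92.

\bibitem[LA]{LA} G. Levin, L. L. Avramov, \emph{Factoring out the socle of a
Gorenstein ring}, J. Algebra 55 (1978), 74--83.

\bibitem[Sa]{Sa} J. D. Sally, \emph{Stretched Gorenstein rings}, J. London Math.
Soc. (2) 20 (1979), 19--26.

\bibitem[Sch]{Sch} P. Schenzel, \emph{Applications of Koszul homology to numbers
of generators and syzygies}, arXiv:alg-geom/9512008.

\bibitem[Wi]{Wi} H. Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe},
Math. Ann. 179 (1969), 257--274.

\end{thebibliography}

\end{document}
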